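\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GL}{\mathtt{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wx}{\widehat X}
\newcommand{\wy}{\widehat Y}
\newcommand{\wv}{\widehat v}

\begin{document}

\title[KP hierarchy for the cyclic quiver: a short proof]{Rational solutions of the KP hierarchy for the cyclic quiver: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chalykh and Silantyev showed that commuting Hamiltonian flows on the Calogero--Moser spaces of the cyclic quiver give rational solutions of a KP hierarchy in which $d/dx$ is replaced by a Dunkl operator. We give a short proof of their theorem by calculating modulo the left multiples of the dressing operator $M$ by differential operators. Everything then follows from a single congruence, and no formula for $M^{-1}$ or for the powers of the Lax operator is needed. The proof applies at every point of every Calogero--Moser space, and it covers the spherical and multicomponent hierarchies.
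\end{abstract}

\maketitle

\section{Introduction}

The poles of rational solutions of the KdV and KP equations are known, since \cite{AMM,K}, to move as Calogero--Moser particles. Wilson \cite{W1} extended this correspondence through the collisions of particles, writing the solutions of the KP hierarchy in terms of matrices $X,Y$ such that $[X,Y]+1$ has rank one. Chalykh and Silantyev \cite{CS} found its analogue for the cyclic quiver with $m$ vertices. Their hierarchy is built from the Dunkl operator $y$ of the group $\Z_m$. To a point of a quiver variety they attach a dressing operator $M$, and their main theorem \cite[Theorem~4.4]{CS} says that $L=MyM^{-1}$ solves the hierarchy when the point moves along certain commuting Hamiltonian flows. The purpose of this note is to prove that theorem more simply.

The proof in \cite{CS} consists of three calculations. One first verifies a formula for $M^{-1}$. One then expands $My^kM^{-1}$ and extracts its negative part $(L^k)_-$, a combination of four multiple sums. Finally, one multiplies this by $M$ and compares the outcome, after cancellations, with the time derivative of $M$. We know of no other proof for general $m$; see \cite{Si} for a review of the subject. For $m=1$ other methods are available. Wilson \cite{W1,W2} uses the adelic Grassmannian, starting from the locus where $Y$ has distinct eigenvalues. Bergvelt, Gekhtman and Kasman \cite{BGK} decompose $Y$ into generalised eigenspaces and construct distributions which annihilate the wave function. Ben-Zvi and Nevins \cite{BZN} use a Fourier--Mukai transform.

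Our approach avoids all three calculations. Let $\PP_+$ be the ring of differential-reflection operators. By a standard argument, the $k$-th equation of the hierarchy holds as soon as $\dot M+My^k$ lies in $\PP_+M$, so we may discard elements of $\PP_+M$ whenever they appear. Now $M$ has the form $1-wu$, with a numerical row $w$ and a column of operators $u$, and the quiver relations imply that
\[
Yu\equiv yu \pmod{\PP_+M}\,.
\]
With this rule, the equation of motion of $X$ gives $\dot u+uy^k\equiv0$, and the equation of motion of $w$ then gives $\dot M+My^k\equiv 0$. The whole calculation is contained in Lemma~\ref{key} and Proposition~\ref{main}.

Several ingredients come from earlier work. The description of the KP flows through the module $\PP_+M$ is due to Sato, see \cite{MNT}; it also underlies \cite{BZN}. The operator $M$ and the flows are those of \cite{CS}, and they have predecessors in \cite{W1,BC,Esh} and \cite{GH}, respectively. The commutator \eqref{comm} is used in \cite{CS}, and \eqref{equiv} is a condensed form of the identities for idempotents found there. The congruence $Yu\equiv yu$ is an operator version of Krichever's observation \cite{K} that the residues of the wave function form an eigenvector of the Lax matrix. Our contribution is the direct deduction of all the flows from this congruence.

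The note is organised as follows. Sections~\ref{sec2} and~\ref{sec3} set up the hierarchy and the Hamiltonian flows; only definitions are taken from \cite{CS}. The theorem is proved in Section~\ref{sec4}, together with its spherical version. Section~\ref{sec5} treats the multicomponent hierarchy. The description of the flows in particle coordinates \cite[Section~5]{CS} is a separate matter, which we do not revisit.

\section{Dunkl operator and generalised KP hierarchy}\label{sec2}

\subsection{The ring of operators}
Let $I=\Z/m\Z$ and let $\mu$ be a primitive $m$th root of unity. Let $\Gamma$ be the cyclic group of order $m$ with generator $s$. Adjoin $s$ to the ring of differential operators with coefficients in $\C(x)$, by the rules $sf(x)=f(\mu^{-1}x)s$ and $s\partial=\mu\partial s$. The elements
\[
\epsilon_i=\frac1m\sum_{r=0}^{m-1}\mu^{-ir}s^r\qquad(i\in I)
\]
are orthogonal idempotents with sum $1$, and $s\epsilon_i=\mu^i\epsilon_i$. For $\tau\ne0$ and $c_i\in\C$, the Dunkl operator $y=\tau\partial-x^{-1}\sum_i mc_i\epsilon_i$ satisfies
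\begin{equation}\label{rel}
sy=\mu ys\,,\qquad \epsilon_{i+1}y=y\epsilon_i\,,\qquad xy-yx=\sum_{i}\lambda_i\epsilon_i\,,
\end{equation}
where $\lambda_i=m(c_{i-1}-c_i)-\tau$. Sums over $i$ always run over $I$.

The hierarchy is defined in the filtered ring $\PP$ of formal series $\sum_{j\le N}f_jy^j$ with $f_j\in\C(x)*\Gamma$, obtained by inverting $y$ and completing \cite[Section~2.2]{CS}. Separating the terms with $j\ge0$ from those with $j<0$, we write $F=F_++F_-$ and $\PP=\PP_+\oplus\PP_-$. Here $\PP_+$ is the subring generated by $\C(x)$, $s$ and $y$. The subspace $\PP_-$ is closed under multiplication, and $1+\PP_-$ is a group, by the geometric series.

\subsection{The hierarchy}
The generalised KP hierarchy is the system
\begin{equation}\label{kp}
\frac{\partial L}{\partial t_k}=\big[(L^k)_+,L\big]\qquad(k\ge1)
\end{equation}
for $L=y+f_0+f_1y^{-1}+\dots$, where $f_0$ has no component along $1\in\Gamma$. Every $L=MyM^{-1}$ with $M\in1+\PP_-$ has this form: if $M=1+\sum_ra_r(x)s^ry^{-1}+\dots$, then $f_0=\sum_r(1-\mu^{-r})a_r(x)s^r$.

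Fix $k$, and denote $\partial/\partial t_k$ by a dot. For a matrix $F$ over $\PP$ depending on $t_k$, put
\begin{equation}\label{nabla}
\nabla F=\dot F+Fy^k\,,\qquad\text{so that}\qquad \nabla(GF)=\dot GF+G\,\nabla F\,.
\end{equation}
The following criterion is standard for the usual KP hierarchy.

\begin{lemma}\label{sato}
If $M\in1+\PP_-$ and $\nabla M=BM$ with $B\in\PP_+$, then $L=MyM^{-1}$ satisfies $\dot L=[(L^k)_+,L]$.
\end{lemma}

\noindent{\bf Proof.} We have $B=\dot MM^{-1}+L^k$ and $\dot MM^{-1}\in\PP_-$. Hence $B=(L^k)_+$, and $\dot L=[\dot MM^{-1},L]=[B,L]$. \qed

\section{Calogero--Moser spaces and Hamiltonian flows}\label{sec3}

\subsection{Calogero--Moser spaces}
Given $\alpha\in\Z_{\ge0}^I$, let $V=\bigoplus_iV_i$ with $V_i=\C^{\alpha_i}$, and let $e_i$ be the projection onto $V_i$. A representation of the doubled framed cyclic quiver consists of linear maps $X,Y\colon V\to V$, $v\colon\C\to V$ and $w\colon V\to\C$ with
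\[
X(V_i)\subset V_{i+1}\,,\qquad Y(V_i)\subset V_{i-1}\,.
\]
Write $v_i=e_iv$ and $w_i=we_i$. The space of such quadruples has the symplectic form $\tr(\mathrm dY\wedge\mathrm dX)+\tr(\mathrm dw\wedge\mathrm dv)$. An element $h$ of $\GL(\alpha)=\prod_i\GL(V_i)$ sends $(X,Y,v,w)$ to $(hXh^{-1},hYh^{-1},hv,wh^{-1})$. The Calogero--Moser space $\CM_{\alpha,\lambda}$ is the Hamiltonian reduction for this action, that is, the affine quotient by $\GL(\alpha)$ of the variety
\begin{equation}\label{mom}
YX-XY=\sum_iv_iw_i+\sum_i\lambda_ie_i\,.
\end{equation}
The flow of an invariant Hamiltonian on $\CM_{\alpha,\lambda}$ is induced by its flow on quadruples. We will work with the quadruples themselves, so no regularity assumption on $\lambda$ is needed.

\subsection{The flows}
For $k\ge1$ consider the invariant function
\[
H_k=-wY^kv=-\tr(Y^kZ)\,,\qquad\text{where}\quad Z=\sum_iv_{i+k}w_i\,.
\]
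Its Hamiltonian equations are
\begin{equation}\label{flow}
\dot X=-\sum_i\sum_{a+b=k-1}Y^av_{i+k}w_iY^b\,,\qquad \dot Y=0\,,\qquad \dot v=-Y^kv\,,\qquad \dot w=wY^k\,,
\end{equation}
where $a,b\ge0$. In components, $\dot v_i=-Y^kv_{i+k}$ and $\dot w_i=w_{i-k}Y^k$.

\begin{lemma}\label{flows}
The flows \eqref{flow} are complete and preserve \eqref{mom}, and $\{H_l,H_k\}=0$ for all $k,l$.
\end{lemma}

\noindent{\bf Proof.} Since $Y$ is constant, $v$ and $w$ are given by matrix exponentials, and $X$ is found from them by integration. Both sides of \eqref{mom} have derivative $-[Y^k,Z]$. Finally, $\dot H_l=-wY^kY^lv+wY^lY^kv=0$. \qed

\section{Rational solutions}\label{sec4}

\subsection{The basic congruence}
Let $(X,Y,v,w)$ satisfy \eqref{mom}. We work with matrices over $\PP$; an element of $\PP$ is treated as a scalar matrix, so it commutes with numerical matrices. Put
\[
\wx=X-x\,,\qquad \wy=Y-y\,,\qquad \wv=\sum_iv_i\epsilon_i\,,\qquad u=\wx^{-1}\wy^{-1}\wv\,.
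\]
The entries of $\wx^{-1}$ lie in $\C(x)\subset\PP_+$, while those of $\wy^{-1}=-\sum_{r\ge0}Y^ry^{-r-1}$ lie in $\PP_-$. The dressing operator of \cite{CS} is
\begin{equation}\label{M}
M=1-\sum_{i,j\in I}\epsilon_iw_i\wx^{-1}\wy^{-1}v_j\epsilon_j=1-\sum_i\epsilon_iw_iu\,.
\end{equation}
It belongs to $1+\PP_-$ and is $\GL(\alpha)$-invariant, so it depends only on the point of $\CM_{\alpha,\lambda}$.

Write $F\equiv G$ if $F-G=BM$ for some matrix $B$ over $\PP_+$. A congruence may be multiplied on the left by any matrix over $\PP_+$, in particular by $\wx^{-1}$.

\begin{lemma}\label{key}
We have $M=1-wu$ and
\begin{equation}\label{cong}
w_iY^bu\equiv y^b\epsilon_i\qquad(i\in I,\ b\ge0)\,.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $S=\sum_i\mu^ie_i$ and $g=sS^{-1}$. Then $g\wx=\mu^{-1}\wx g$, $g\wy=\mu\wy g$ and $g\wv=\wv$. Hence $gu=u$, that is, $su=Su$. Since $\epsilon_i$ and $e_i$ are the values of the same polynomial at the commuting elements $s$ and $S$, we get
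\begin{equation}\label{equiv}
\epsilon_iu=e_iu\,.
\end{equation}
By \eqref{M} and \eqref{equiv},
\begin{equation}\label{wu}
\epsilon_i(1-M)=w_i\epsilon_iu=w_iu\,,
\end{equation}
and summing over $i$ gives $M=1-wu$. Next, \eqref{rel} and \eqref{mom} give
\begin{equation}\label{comm}
\wy\wx-\wx\wy=\sum_iv_iw_i+\sum_i\lambda_i(e_i-\epsilon_i)\,.
\end{equation}
Apply this to $u$. By \eqref{equiv} and \eqref{wu}, the result is $\wv-\wx\wy u=\wv(1-M)$, so
\begin{equation}\label{eigen}
Yu-yu=\wx^{-1}\wv M\equiv0\,.
\end{equation}
As $Y$ and $y$ commute, it follows that $Y^bu\equiv y^bu$. Therefore $w_iY^bu\equiv y^bw_iu\equiv y^b\epsilon_i$, by \eqref{wu}. \qed

\subsection{Solutions of the hierarchy}

\begin{prop}\label{main}
If $(X,Y,v,w)$ satisfies \eqref{mom} and evolves by \eqref{flow}, then $\nabla M\equiv0$.
\end{prop}

\noindent{\bf Proof.} From $\dot v_i=-Y^kv_{i+k}$ and $\epsilon_{i+k}y^k=y^k\epsilon_i$ we obtain
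\[
\nabla\wv=(y^k-Y^k)\sum_iv_{i+k}\epsilon_i=-\wy\sum_i\sum_{a+b=k-1}Y^av_{i+k}\,y^b\epsilon_i\,.
\]
Applying $\nabla$ to $\wx u=\wy^{-1}\wv$, and using \eqref{nabla} and $\dot Y=0$, we find
\begin{equation}\label{du}
\dot Xu+\wx\,\nabla u=-\sum_i\sum_{a+b=k-1}Y^av_{i+k}\,y^b\epsilon_i\,.
\end{equation}
By \eqref{cong} and \eqref{flow}, the right-hand side is congruent to $\dot Xu$. Hence $\nabla u\equiv0$. Now apply $\nabla$ to $M=1-wu$:
\begin{equation}\label{dM}
\nabla M=y^k-wY^ku-w\,\nabla u\equiv0\,,
\end{equation}
because $wY^ku\equiv y^k$ by \eqref{cong} summed over $i$. \qed

\medskip

Combining this with Lemmas~\ref{sato} and~\ref{flows}, we obtain the theorem of Chalykh and Silantyev.

\begin{theorem}[{\cite[Theorem 4.4]{CS}}]\label{thm}
The Hamiltonians $H_k$, $k\ge1$, define complete commuting flows on $\CM_{\alpha,\lambda}$. The map $\CM_{\alpha,\lambda}\to\PP$, $(X,Y,v,w)\mapsto L=MyM^{-1}$, carries the flow of $H_k$ to the $k$-th flow of the hierarchy \eqref{kp}. In particular, every point of $\CM_{\alpha,\lambda}$ determines a solution of \eqref{kp} with coefficients rational in $x$. \qed
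\end{theorem}

\begin{remark}
The operator $(L^k)_+$ was not needed in the proof, but it can be read off from it. By \eqref{wu} and \eqref{eigen}, the exact form of \eqref{cong} is
\[
y^b\epsilon_i-w_iY^bu=B_{i,b}M\,,\qquad B_{i,b}=y^b\epsilon_i-\sum_{p+q=b-1}w_iY^py^q\wx^{-1}\wv\,.
\]
Substitution into \eqref{du} and \eqref{dM} gives
\[
(L^k)_+=\sum_i\Big(B_{i,k}+\sum_{a+b=k-1}w\wx^{-1}Y^av_{i+k}B_{i,b}\Big)\,.
\]
For example, $m=\tau=\dim V=1$, $X=Y=0$ and $v=w=1$ give the familiar operator $(L^2)_+=\partial^2-2x^{-2}$.
\end{remark}

\subsection{Solutions of the spherical sub-hierarchy}\label{sph}
The spherical sub-hierarchy consists of the equations \eqref{kp} with $k=mj$, for operators satisfying $\epsilon_iL=L\epsilon_{i-1}$. The quiver framed at a single vertex $\ell$ corresponds to the conditions $v_i=w_i=0$ for $i\ne\ell$. These conditions are preserved by \eqref{flow} when $k=mj$, and by \eqref{M} they make $M$ commute with every $\epsilon_i$. Thus Theorem~\ref{thm} gives solutions of the sub-hierarchy.

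To recover the linear form of these flows, note that for $k=mj$ we have $Z=[Y,X]-\sum_i\lambda_ie_i$ and $\sum_{a+b=k-1}Y^ae_iY^b=jY^{k-1}$. Hence
\[
\dot X=-[Y^k,X]+j|\lambda|Y^{k-1}\,,\qquad |\lambda|=\sum_i\lambda_i\,.
\]
Acting by $\exp(t_kY^k)\in\GL(\alpha)$ removes the commutator and makes $v,w$ constant, without changing $M$. The solutions are therefore obtained by keeping $Y,v,w$ fixed and putting $X(t)=X(0)+|\lambda|\sum_j jt_{mj}Y^{mj-1}$, as in \cite[Section~4.3]{CS}.

\section{Multicomponent case}\label{sec5}

\subsection{The hierarchy and the flows}
Let $E_1,\dots,E_d$ be the diagonal matrix units of size $d$. The multicomponent hierarchy is the system
\begin{equation}\label{mkp}
\frac{\partial L}{\partial t_{k\beta}}=\big[(L^kR_\beta)_+,L\big]\,,\qquad
\frac{\partial R_\gamma}{\partial t_{k\beta}}=\big[(L^kR_\beta)_+,R_\gamma\big]\,,
\end{equation}
where $k\ge0$ and $1\le\beta,\gamma\le d$. Here $L=y+f_0+\dots$ and $R_\gamma=E_\gamma+r_\gamma y^{-1}+\dots$ are $d\times d$ matrices over $\PP$, the $R_\gamma$ are orthogonal idempotents with sum $1$ which commute with $L$, and the diagonal entries of $f_0$ are normalised as before. All these constraints hold for
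\begin{equation}\label{LR}
L=MyM^{-1}\,,\qquad R_\gamma=ME_\gamma M^{-1}\,,
\end{equation}
whenever $M-1$ has entries in $\PP_-$.

Define $\CM_{\alpha,\lambda}$ and $M$ by \eqref{mom} and \eqref{M}, now with $v\colon\C^d\to V$ and $w\colon V\to\C^d$. The Hamiltonian $H_{k,\beta}=-\tr(E_\beta wY^kv)$ generates the flow
\begin{equation}\label{mflow}
\begin{gathered}
\dot X=-\sum_i\sum_{a+b=k-1}Y^av_{i+k}E_\beta w_iY^b\,,\qquad\dot Y=0\,,\\
\dot v=-Y^kvE_\beta\,,\qquad\dot w=E_\beta wY^k\,,
\end{gathered}
\end{equation}
where the sum is empty for $k=0$.

\subsection{Solutions}

\begin{theorem}[{\cite[Theorem 6.5]{CS}}]\label{mthm}
The Hamiltonians $H_{k,\beta}$ define complete commuting flows on $\CM_{\alpha,\lambda}$, and the formulas \eqref{M}, \eqref{LR} carry them to the flows \eqref{mkp}.
\end{theorem}

\noindent{\bf Proof.} The flows are complete and preserve \eqref{mom} for the reasons given in Lemma~\ref{flows}, with $Z=\sum_iv_{i+k}E_\beta w_i$. They commute because $\dot H_{l,\gamma}=\tr\big([E_\beta,E_\gamma]wY^{k+l}v\big)=0$.

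Lemma~\ref{key} and its proof hold word for word for any $d$. Put $\nabla F=\dot F+FE_\beta y^k$. Then $\nabla\wv=(y^k-Y^k)\sum_iv_{i+k}E_\beta\epsilon_i$, so by \eqref{cong} and \eqref{mflow},
\[
\dot Xu+\wx\,\nabla u=\wy^{-1}\nabla\wv=-\sum_i\sum_{a+b=k-1}Y^av_{i+k}E_\beta\,y^b\epsilon_i\equiv\dot Xu\,.
\]
Hence $\nabla u\equiv0$ and $\nabla M=E_\beta(y^k-wY^ku)-w\,\nabla u\equiv0$. This means that $\dot MM^{-1}+L^kR_\beta$ has entries in $\PP_+$, so it equals $(L^kR_\beta)_+$. If $F$ is $L$ or $R_\gamma$, then $F$ commutes with $L^kR_\beta$, and so $\dot F=[\dot MM^{-1},F]=[(L^kR_\beta)_+,F]$. \qed

\begin{remark}
As in Section~\ref{sph}, the flows \eqref{mflow} with $m\mid k$ preserve the conditions $v_i=w_i=0$ for $i\ne\ell$. Under these conditions $\epsilon_iL=L\epsilon_{i-1}$ and $\epsilon_iR_\gamma=R_\gamma\epsilon_i$. Thus Theorem~\ref{mthm} also contains the theorem of \cite[Section~6.4]{CS} on the multicomponent spherical sub-hierarchy.
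\end{remark}

\end{document}
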